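\documentclass[11pt,a4paper,leqno]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[parfill]{parskip}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}{Definition}[section]
\theoremstyle{remark}
\newtheorem*{rem}{\textbf{Remark}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\ox}{\overline{x}}
\newcommand{\oy}{\overline{y}}
\newcommand{\oa}{\overline{a}}
\newcommand{\ob}{\overline{b}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\Cp}{\operatorname{Cap}_s}
\newcommand{\supp}{\operatorname{supp}}

\begin{document}
\title{On the caloric capacities of porous sets and Cantor sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $0<s\le 1$. We prove that the $s$-caloric capacity of a compact subset of $\R^{n+1}$ that is $\delta$-porous in the spatial directions is comparable to its parabolic Riesz capacity, within a factor of order $\delta^{-n}$. This factor is optimal, and porosity is necessary for the comparison to hold on all neighborhoods of subsets. This determines the capacity of every separated Cantor set, with no homogeneity assumption. We extend Hern\'andez's estimate for corner-like Cantor sets to all contraction ratios and all bilipschitz images, we refine it to an asymptotic formula, and we find its analogue for anisotropic Cantor sets.
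\end{abstract}
\maketitle

\section{Introduction}

Mateu \& Prat \cite{MP} showed that a compact set is removable for bounded solutions of the $1/2$-heat equation exactly when its $1/2$-caloric capacity $\gamma_{\Theta^{1/2}}$ vanishes. Hern\'andez \cite[Corollary 4.3]{He} computed the version $\gamma_{\Theta^{1/2},+}$ of this capacity, defined with positive measures, for the corner-like Cantor set $E(\lambda)\subset\R^{n+1}$ with contraction ratios $\lambda_j\le\tau_0<1/2$. He obtained
\begin{equation}\label{old}
\gamma_{\Theta^{1/2},+}(E(\lambda))\approx\Bigg(\sum_{j=0}^\infty\theta_j\Bigg)^{-1},\qquad \theta_j:=\frac{2^{-j(n+1)}}{(\lambda_1\cdots\lambda_j)^n},
\end{equation}
with constants depending on $n$ and $\tau_0$. Later, Hern\'andez, Mateu \& Prat \cite{HMP} proved that $\gamma_{\Theta^{1/2},+}$ is comparable to a symmetric variant of $\gamma_{\Theta^{1/2}}$. Very recently, Mart\'in-Ag\"uera \& Prat \cite{MAP} proved that $\gamma_{\Theta^s}=\gamma_{\Theta^s,+}$ for all the operators $\Theta^s:=(-\Delta_x)^s+\partial_t$, $0<s\le1$. Thus \eqref{old} is known for $\gamma_{\Theta^{1/2}}$ as well.

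The right-hand side of \eqref{old} is comparable to the Riesz capacity of $E(\lambda)$ for the kernel $|\ox|^{-n}$. We denote this capacity, computed with the $s$-parabolic distance, by $\Cp$. In general $\gamma_{\Theta^s}$ and $\Cp$ are not comparable: a disc contained in a hyperplane $\{t=c\}$ has positive caloric capacity and null Riesz capacity. The proof of \eqref{old} overcomes this by means of an explicit measure whose symmetrized potential has the same size at every point of the set. Such a measure is not at hand for a Cantor set without homogeneity.

Our main result, Theorem \ref{main}, shows that horizontal discs are the only obstruction. Call $E$ \emph{horizontally $\delta$-porous} if, for every $r>0$, its $\delta r$-neighborhood contains no horizontal disc of radius $r$. For every such compact set, every $n\ge1$ and every $0<s\le1$, we prove that
\begin{equation}\label{new}
\Cp(E)\lesssim\gamma_{\Theta^s}(E)\lesssim\delta^{-n}\Cp(E).
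\end{equation}
The factor $\delta^{-n}$ cannot be improved. Moreover, a compact set is horizontally porous \emph{if and only if} the two capacities are uniformly comparable on the neighborhoods of its subsets. The case $s=1$ is that of the thermal capacity of \cite{Wa}. As a consequence, Corollary \ref{tree} gives the capacity of any separated Cantor set, whatever the number, the sizes and the positions of its pieces.

Section \ref{sec5} returns to corner-like sets. Although $\gamma_{\Theta^{1/2}}$ is not even invariant under rotations, Theorem \ref{bilip} shows that
\[
\gamma_{\Theta^{1/2}}\big(\Phi(E(\lambda))\big)\approx\Bigg(\sum_{j=0}^\infty\theta_j\Bigg)^{-1}
\]
for all ratios $0<\lambda_j\le1/2$ and every $L$-bilipschitz map $\Phi$, with constants depending only on $n$ and $L$. Theorem \ref{asym} identifies the constant hidden in \eqref{old} when no single generation dominates the sum. For the $k$-th generation $E_k$ of the self-similar set of dimension $n$, it yields
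\[
\gamma_{\Theta^{1/2}}(E_k)^{-1}=b_nk+O(\log k),
\]
where $b_n>0$ is an explicit integral. Finally, Theorem \ref{prod} covers, for all $s$, the corner-like sets with a different sequence of ratios in each coordinate, which need not be porous.

The estimate \eqref{new} rests on an energy inequality proved in Section \ref{sec3}. A measure with small caloric energy near a point has a definite density along a continuous graph $t=f(x)$. Porosity forces this graph to change height, and a change of height costs energy. The closest antecedent of this inequality that we know is the coercivity of the single layer heat potential on cylinders, due to Arnold \& Noon \cite{AN} and Costabel \cite{Co}. Bilipschitz images of Cantor sets were treated by Garnett \& Verdera \cite{GV} for analytic capacity, and by Garnett, Prat \& Tolsa \cite{GPT} for Lipschitz harmonic capacity. For earlier work on the thermal capacity of fractal and product sets, see \cite{TW,KX}.

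\textit{Conventions}: the constants $c,C$, and those implicit in $\lesssim$ and $\approx$, depend only on $n$ and $s$ unless we say otherwise. Measures are finite, positive and Borel, and $1/\infty=0$.

\section{Definitions and preliminary results}\label{sec2}

Fix $n\ge1$ and $0<s\le1$. Points of $\R^n\times\R$ are written $\ox=(x,t)$ or $\oa=(a,t_a)$. We put
\[
|\ox|_s:=\max\{|x|,|t|^{1/(2s)}\},
\]
which satisfies the triangle inequality up to a constant. Distances, open balls $B(\ox,r)$ and closed neighborhoods $E^\rho:=\{\ox:\operatorname{dist}(\ox,E)\le\rho\}$ refer to $|\cdot|_s$.

Let $p_t$ be the probability density on $\R^n$ with Fourier transform $e^{-t|\xi|^{2s}}$. The fundamental solution of $\Theta^s$ is $P(\ox):=p_t(x)\chi_{\{t>0\}}$, and we set $P^*(\ox):=P(-\ox)$. Both are lower semicontinuous. For $s=1/2$, $P$ is a constant multiple of the kernel $t|\ox|^{-n-1}\chi_{\{t>0\}}$ used in \cite{He}. For $t>0$,
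\begin{equation}\label{ker}
p_t(x)\lesssim\frac{t}{|\ox|_s^{n+2s}}\le\frac1{|\ox|_s^{n}}.
\end{equation}
If $s<1$ the first inequality can be reversed \cite[Theorem 2.1]{BG}. If $s=1$ it can be reversed in the region $|x|\le t^{1/2}$.

\begin{defn}[$s$-caloric capacity]
For $E\subset\R^{n+1}$ compact, $\gamma(E)=\gamma_{\Theta^s}(E)$ is the supremum of $|\langle T,1\rangle|$ over the distributions $T$ supported on $E$ with $\|P*T\|_\infty\le1$. The \emph{caloric energy} of a measure $\mu$ is $I(\mu):=\int P*\mu\dd\mu$.
\end{defn}

We use the following result. Equilibrium potentials for these operators were studied earlier by Nishio \cite{Ni}.

\begin{thm}[{\cite[Theorems 1.1 and 2.1, Lemma 3.1]{MAP}}]\label{MAP}
Let $E$ be compact. The value $\gamma(E)$ does not change if only positive measures $T$ are allowed, if $P$ is replaced by $P^*$, or both. Also, $\gamma(E^\varepsilon)\to\gamma(E)$ as $\varepsilon\to0$. For each bounded open set $U$ there is a measure $\omega$ on $\overline U$ with $P^**\omega\le1$ everywhere and $P^**\omega=1$ a.e.\ in $U$.
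\end{thm}

Take as $U$ a small neighborhood of $E$ and mollify $\omega$. For each $\varepsilon>0$ we get a smooth function $g_\varepsilon\ge0$, supported on $E^\varepsilon$, such that
\begin{equation}\label{geps}
P^**g_\varepsilon\le1,\qquad P^**g_\varepsilon=1\ \text{ on }E,\qquad \gamma(E)\le\int g_\varepsilon\le\gamma(E^\varepsilon).
\end{equation}
The lower bound for $\int g_\varepsilon$ holds because $\mu(E)=\int (P*\mu)\,g_\varepsilon$ for every measure $\mu$ on $E$. Reversing time, we get functions $\widetilde g_\varepsilon$ that satisfy \eqref{geps} with $P$ in place of $P^*$. If $\gamma(E)>0$, the probability measures $\nu_\varepsilon$ with densities $g_\varepsilon/\int g_\varepsilon$ satisfy
\begin{equation}\label{Inu}
I(\nu_\varepsilon)\le\gamma(E)^{-1}.
\end{equation}
Any weak limit $\nu$ of $\nu_\varepsilon$ along a sequence $\varepsilon\to0$ is a probability measure on $E$. We call it a \emph{normalized equilibrium measure} of $E$.

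\begin{defn}[Parabolic Riesz capacity]
We set
\[
W(\mu):=\iint\frac{\mathrm d\mu(\ox)\dd\mu(\oy)}{|\ox-\oy|_s^n},\qquad \Cp(E):=\sup W(\mu)^{-1},
\]
where $\mu$ ranges over the probability measures on $E$.
\end{defn}

For $j\in\Z$ put $h_j:=4^{-sj}$. Let $\mathcal D_j$ be the grid of translates of $[0,2^{-j}/\sqrt n)^n\times[0,h_j)$ that tiles $\R^{n+1}$. Two points of the same box are at distance less than $2^{-j}$, and each box is within that distance of boundedly many others. Hence
\begin{equation}\label{wj}
w_j(\mu):=2^{jn}(\mu\times\mu)\big\{|\ox-\oy|_s<2^{-j}\big\}\approx2^{jn}\sum_{R\in\mathcal D_j}\mu(R)^2.
\end{equation}
Clearly $W(\mu)\approx\sum_{j\in\Z}w_j(\mu)$. If $\mu$ is a probability measure carried by $M$ balls of radius $2^{-j}$, the Cauchy--Schwarz inequality gives
\begin{equation}\label{cover}
w_j(\mu)\gtrsim2^{jn}/M.
\end{equation}

\begin{lem}\label{easy}
For every compact set $E$ we have $\Cp(E)\lesssim\gamma(E)$.
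\end{lem}
\begin{proof}
The argument is classical. Let $\mu$ be a probability measure on $E$ with $W(\mu)<\infty$. The set $F$ of those $\ox\in E$ with $\int|\ox-\oy|_s^{-n}\dd\mu(\oy)\le2W(\mu)$ is compact, and $\mu(F)\ge1/2$. Given $\ox\in\R^{n+1}$, let $\ox'$ be a nearest point of $F$. Then $|\ox'-\oy|_s\lesssim|\ox-\oy|_s$ for $\oy\in F$, so $P*(\mu|_F)(\ox)\lesssim W(\mu)$ by \eqref{ker}.
\end{proof}

\begin{defn}[Horizontal porosity]
A \emph{horizontal disc} of radius $r$ is a set $\{(y,t_0):|y-x_0|\le r\}$. Let $0<\delta\le1/2$. A compact set $E$ is \emph{$\delta$-porous at scale $r$} if $E^{\delta r}$ contains no horizontal disc of radius $r$. It is \emph{horizontally $\delta$-porous} if this holds for all $r>0$. We write
\[
J_\delta(E):=\{j\in\Z: E\text{ is $\delta$-porous at scale }2^{-j}\}.
\]
\end{defn}

Porosity passes to subsets. With $c_0:=\min\{1/2,2^{-1/(2s)}\}$ we have $(E^{c_0\rho})^{c_0\rho}\subset E^\rho$, which gives the first of the following two properties.
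\begin{enumerate}
\item[(P1)] If $E$ is $\delta$-porous at scale $r$ and $\rho\le c_0\delta r$, then $E^\rho$ is $c_0\delta$-porous at scale $r$.
\item[(P2)] If $E$ is not $\delta$-porous at scale $r$, there is a chain $\ox_0,\dots,\ox_m\in E$ with steps $|\ox_i-\ox_{i-1}|_s\le C\delta r$ and with $|\ox_m-\ox_0|_s\ge r$.
\end{enumerate}
For (P2), divide a diameter of a disc of radius $r$ contained in $E^{\delta r}$ into steps of length at most $\delta r$, and replace each vertex by a nearest point of $E$.

\section{Properties of the caloric energy}\label{sec3}

Let $(\xi,\sigma)$ be the variables dual to $(x,t)$, and put
\[
\mathfrak m(\xi,\sigma):=\frac{|\xi|^{2s}}{|\xi|^{4s}+\sigma^2},\qquad K_\eta(\ox):=p_{|t|+\eta}(x)\quad(\eta>0).
\]
The continuous kernel $K_\eta$ is the inverse Fourier transform of the integrable function $2e^{-\eta|\xi|^{2s}}\mathfrak m\ge0$. So it is positive definite, and for every measure $\mu$,
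\begin{equation}\label{Keta}
\int K_\eta*\mu\dd\mu=\frac2{(2\pi)^{n+1}}\int e^{-\eta|\xi|^{2s}}\mathfrak m\,|\widehat\mu|^2\dd\xi\dd\sigma.
\end{equation}
\emph{In the rest of this section, $\mu$ has a bounded density with compact support.} Since $K_\eta(\ox)\lesssim|\ox|_s^{-n}$, which is locally integrable, we may let $\eta\to0$ and obtain the standard formula
\begin{equation}\label{four}
I(\mu)=\frac1{(2\pi)^{n+1}}\int\mathfrak m\,|\widehat\mu|^2\dd\xi\dd\sigma.
\end{equation}

\begin{lem}\label{one}
For every $j\in\Z$ we have $w_j(\mu)\lesssim I(\mu)$.
\end{lem}
\begin{proof}
If $R\in\mathcal D_j$, then $|\widehat{\mu|_R}|\ge\mu(R)/2$ in the region $|\xi|\le2^{j-1}$, $|\sigma|\le1/(2h_j)$. The integral of $\mathfrak m$ over this region is $c\,2^{jn}$. So $2^{jn}\mu(R)^2\lesssim I(\mu|_R)$, and $\sum_RI(\mu|_R)\le I(\mu)$ because $P\ge0$.
\end{proof}

The next estimate is pointwise when $s<1$. For $s=1$ it says that the Gaussian may be replaced by a kernel with a polynomial tail.

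\begin{lem}\label{tail}
We have
\[
\iint\frac{|t_a-t_b|}{|\oa-\ob|_s^{n+2s}}\dd\mu(\oa)\dd\mu(\ob)\lesssim I(\mu).
\]
\end{lem}
\begin{proof}
For $s<1$ this follows from the reverse of \eqref{ker}. Let $s=1$. For $\tau>0$ consider the nonnegative $L^2$ functions $u:=(e^{-|t|/\tau}P)*\mu$ and $v:=(e^{-|t|/\tau}P^*)*\mu$. Write $h=t_a-t_b$. By the semigroup property, for $z\in\R^n$,
\[
Y_\tau(z):=\int u(x+z,t)v(x,t)\dd x\dd t=\iint_{h>0}h\,e^{-h/\tau}p_h(a-b+z)\dd\mu(\oa)\dd\mu(\ob).
\]
We use positivity through second differences, in the spirit of Glaeser's inequality \cite{Gl}. Put $\Delta_zf(x):=f(x+z)+f(x-z)-2f(x)$ and omit $t$. If $u(x+z)>4u(x)$, then $u(x+z)\le2\Delta_zu(x)$. If $v(x)>4v(x+z)$, then $v(x)\le2\Delta_zv(x+z)$. So in all cases
\[
u(x+z)v(x)\le4(uv)(x)+4(uv)(x+z)+4|\Delta_zu(x)|\,|\Delta_zv(x+z)|.
\]
Since $|\widehat u|^2=|\widehat v|^2\le|\widehat\mu|^2/(|\xi|^4+\sigma^2)$, we deduce
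\[
Y_\tau(z)\le8Y_\tau(0)+C\int\min\{1,|z||\xi|\}^4\frac{|\widehat\mu|^2}{|\xi|^4+\sigma^2}\dd\xi\dd\sigma.
\]
Integrate against $p_\tau(z)\tau^{-2}\dd z\dd\tau$. The first term on the right gives $8I(\mu)$, because $\int_0^\infty he^{-h/\tau}\tau^{-2}\dd\tau=1$. The second gives at most $CI(\mu)$, by \eqref{four} and
\[
\int_0^\infty\!\!\int\min\{1,|z||\xi|\}^4p_\tau(z)\dd z\frac{\mathrm d\tau}{\tau^2}\lesssim\int_0^\infty\min\{1,\tau|\xi|^2\}^2\frac{\mathrm d\tau}{\tau^2}=2|\xi|^2.
\]
The left-hand side gives
\[
\iint_{h>0}h\int_0^\infty e^{-h/\tau}p_{h+\tau}(a-b)\frac{\mathrm d\tau}{\tau^2}\dd\mu(\oa)\dd\mu(\ob).
\]
If $d=|\oa-\ob|_s$, the range $d^2\le\tau\le2d^2$ contributes at least $c\,d^{-n-2}$ to the inner integral.
\end{proof}

We now localize the energy. Fix a smooth $\phi\ge0$ on $\R^n$ with integral $1$, positive on $\{|x|\le2\}$ and supported in $\{|x|<3\}$. Fix a smooth $\psi:\R\to[0,1]$, equal to $1$ on $[-1,1]$ and supported in $(-2,2)$. With $\phi_k(x):=2^{kn}\phi(2^kx)$, let
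\[
G_k(\ox):=\phi_k(x)\psi(t/h_k),\qquad H_k(\ox):=(\phi_{k+1}-\phi_k)(x)\,\psi(t/h_{k+1}).
\]
Put $A:=\max\{6,(7/(1-4^{-s}))^{1/(2s)}\}$. For a Borel set $B$ define
\[
e_k(B):=\sup_B|H_k*\mu|^2+\frac{2^{2kn}}{h_k}\int_B\int_{B(\oa,A2^{-k})}|t_a-t_b|\dd\mu(\ob)\dd\mu(\oa).
\]
This quantity is monotone and subadditive in $B$.

\begin{lem}\label{sum}
The numbers $\mathcal E_k:=2^{-kn}\sum_{R\in\mathcal D_k}e_k(R)$ satisfy $\sum_{k\in\Z}\mathcal E_k\lesssim I(\mu)$.
\end{lem}
\begin{proof}
The double integrals are controlled by Lemma \ref{tail}, since the sum of $2^{kn}/h_k$ over those $k$ with $d<A2^{-k}$ is at most $Cd^{-n-2s}$.

For the suprema, apply on each $R\in\mathcal D_k$ the rescaled Sobolev embedding of order $n+1$, and then Plancherel's theorem:
\[
2^{-kn}\sum_{R\in\mathcal D_k}\sup_R|H_k*\mu|^2\lesssim\frac1{h_k}\int(1+2^{-k}|\xi|+h_k|\sigma|)^{2n+2}|\widehat{H_k}|^2|\widehat\mu|^2\dd\xi\dd\sigma.
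\]
Here $\widehat{H_k}(\xi,\sigma)=h_k\widehat{H_0}(2^{-k}\xi,h_k\sigma)$, and $\widehat{H_0}$ is a Schwartz function that vanishes for $\xi=0$. As $s\le1$,
\[
(1+|\xi|+|\sigma|)^{2n+2}|\widehat{H_0}|^2\lesssim|\xi|^{2s}(1+|\xi|^{2s}+|\sigma|)^{-3}.
\]
After summing in $k$, the factor that multiplies $|\widehat\mu|^2$ is therefore at most
\[
C\sum_{k\in\Z}\frac{h_k^2|\xi|^{2s}}{\big(1+h_k(|\xi|^{2s}+|\sigma|)\big)^3}\lesssim\frac{|\xi|^{2s}}{(|\xi|^{2s}+|\sigma|)^2}\le\mathfrak m(\xi,\sigma).
\]
We conclude by \eqref{four}.
\end{proof}

The following lemma is the geometric step.

\begin{lem}\label{local}
Let $j\in J_\delta(\supp\mu)$, and let $N$ be the least integer with $A2^{-N}\le\delta$. Then for every $\ox_0\in\R^{n+1}$,
\[
\Big(2^{jn}\mu\big(B(\ox_0,2^{-j})\big)\Big)^2\lesssim\sum_{i=0}^N2^{(N-i)/2}\,e_{j+i}\big(B(\ox_0,A2^{-j})\big).
\]
\end{lem}
\begin{proof}
By translation and parabolic dilation we may take $\ox_0=0$ and $j=0$. Both sides are quadratic in $\mu$, so we may also assume $\mu(B(0,1))\min_{|x|\le2}\phi=1$. Write $e_k=e_k(B(0,A))$. It suffices to reach a contradiction from
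\begin{equation}\label{small}
e_k\le\eta^2\,2^{-(N-k)/2},\qquad0\le k\le N,
\end{equation}
when $\eta=\eta(n,s)\in(0,1)$ is small enough. Let $D$ be the closed unit ball of $\R^n$.

\textit{Step 1: construction of a graph.} We define continuous functions $f_0,\dots,f_N:D\to\R$, with $f_0=0$ and $|f_{k+1}-f_k|\le2h_k$, so that the measures
\[
\mathrm d\mu_{k,y}(\oa):=G_k\big(y-a,f_k(y)-t_a\big)\dd\mu(\oa),\qquad y\in D,
\]
have total mass $m_k(y)\ge1/2$. Our normalization gives $m_0\ge1$.

Suppose that $f_0,\dots,f_k$ have been defined. The map $y\mapsto\mu_{k,y}$ is continuous in total variation, and $\mu_{k,y}$ is carried by
\begin{equation}\label{box}
\{\oa\in\supp\mu:\ |a-y|<3\cdot2^{-k},\ |t_a-f_k(y)|<2h_k\}.
\end{equation}
On this set $|a|<4$ and $|t_a|<2\sum_{i\ge0}h_i$. So, by the choice of $A$,
\begin{equation}\label{pair}
\mu_{k,y}\times\mu_{k,y}\le C2^{2kn}(\mu\times\mu)|_{\Omega_k},
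\end{equation}
where $\Omega_k:=\{(\oa,\ob):\oa\in B(0,A),\ |\oa-\ob|_s<A2^{-k}\}$. If $k<N$, let $f_{k+1}(y)$ be the mean of $t_a$ with respect to $\mu_{k,y}$. This function is continuous, and it is within $2h_k$ of $f_k$. By \eqref{pair},
\[
\int|t_a-f_{k+1}(y)|\dd\mu_{k,y}\le\frac1{m_k(y)}\iint|t_a-t_b|\dd\mu_{k,y}\dd\mu_{k,y}\lesssim h_ke_k.
\]
Since $G_{k+1}-H_k=\phi_k(x)\psi(t/h_{k+1})$, Chebyshev's inequality gives
\[
m_{k+1}(y)-H_k*\mu(y,f_{k+1}(y))\ge\mu_{k,y}\big\{|t_a-f_{k+1}(y)|\le h_{k+1}\big\}\ge m_k(y)-Ce_k.
\]
The point $(y,f_{k+1}(y))$ lies in $B(0,A)$. Hence, by \eqref{small},
\[
m_{k+1}(y)\ge m_k(y)-Ce_k-\sqrt{e_k}\ge m_k(y)-C\eta\,2^{-(N-k)/4}.
\]
These losses add up to at most $C\eta$, independently of $N$. So $m_{k+1}\ge1/2$ if $\eta$ is small, and the induction continues.

\textit{Step 2: the graph changes height.} Put $f=f_N$. For each $y\in D$ the set \eqref{box}, with $k=N$, is nonempty. If $\max f-\min f\le5h_N$, every point of the disc $D\times\{f(0)\}$ would be within distance $A2^{-N}\le\delta$ of $\supp\mu$, contrary to porosity. Hence the interval
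\[
T:=(\min f+2h_N,\ \max f-2h_N)
\]
has length greater than $h_N$.

\textit{Step 3: the cost of this change.} Fix $t\in T$. The continuous function $y\mapsto\mu_{N,y}\{t_a<t\}/m_N(y)$ equals $1$ where $f$ is minimal and $0$ where $f$ is maximal. As $D$ is connected, it equals $1/2$ at some $y$. For this $y$, \eqref{pair} yields
\[
\frac1{16}\le(\mu_{N,y}\times\mu_{N,y})\{t_b<t\le t_a\}\lesssim2^{2Nn}(\mu\times\mu)\big(\Omega_N\cap\{t_b<t\le t_a\}\big).
\]
The last expression does not involve $y$. Integrating over $t\in T$, we get
\[
h_N\lesssim2^{2Nn}\iint_{\Omega_N}|t_a-t_b|\dd\mu\dd\mu\le h_Ne_N\le h_N\eta^2.
\]
This is false for small $\eta$.
\end{proof}

\begin{thm}\label{energy}
For every $0<\delta\le1/2$,
\[
\sum_{j\in J_\delta(\supp\mu)}w_j(\mu)\lesssim\delta^{-n}I(\mu).
\]
\end{thm}
\begin{proof}
Let $j\in J_\delta(\supp\mu)$. Choose a point $\ox_Q$ in each $Q\in\mathcal D_j$, so that $Q\subset B(\ox_Q,2^{-j})$. For $i\ge0$, each box of $\mathcal D_{j+i}$ meets boundedly many of the balls $B(\ox_Q,A2^{-j})$. By \eqref{wj} and Lemma \ref{local},
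\[
w_j(\mu)\lesssim2^{-jn}\sum_{i=0}^N2^{(N-i)/2}\sum_{R\in\mathcal D_{j+i}}e_{j+i}(R)=\sum_{i=0}^N2^{(N-i)/2}2^{in}\mathcal E_{j+i}.
\]
Sum in $j$ and apply Lemma \ref{sum}. Since $n\ge1$, we have $\sum_{i=0}^N2^{(N-i)/2}2^{in}\lesssim2^{Nn}\approx\delta^{-n}$.
\end{proof}

\section{The $\gamma_{\Theta^s}$ capacity of porous sets}\label{sec4}

We begin with an estimate that requires no geometric hypothesis.

\begin{prop}\label{general}
Let $E$ be compact with $\gamma(E)>0$, and let $\nu$ be a normalized equilibrium measure of $E$. Then, for every $0<\delta\le1/2$,
\[
\sup_{j\in\Z}w_j(\nu)\lesssim\frac1{\gamma(E)},\qquad\sum_{j\in J_\delta(E)}w_j(\nu)\lesssim\frac{\delta^{-n}}{\gamma(E)}.
\]
\end{prop}
\begin{proof}
Each $w_j$ is lower semicontinuous under weak convergence, because the set in its definition is open. The first bound then follows from Lemma \ref{one} and \eqref{Inu}. By (P1), any finite subset of $J_\delta(E)$ is contained in $J_{c_0\delta}(\supp\nu_\varepsilon)$ for small $\varepsilon$. So the second bound follows in the same way from Theorem \ref{energy}.
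\end{proof}

\begin{thm}\label{main}
Let $n\ge1$ and $0<s\le1$, and let $E\subset\R^{n+1}$ be compact.
\begin{enumerate}
\item[\textit{1}.] If $E$ is horizontally $\delta$-porous, then for every compact $F\subset E$ and every $\rho\ge0$,
\[
\Cp(F^\rho)\lesssim\gamma_{\Theta^s}(F^\rho)\lesssim\delta^{-n}\Cp(F^\rho).
\]
In particular, \eqref{new} holds.
\item[\textit{2}.] Conversely, suppose that $\gamma_{\Theta^s}(F^\rho)\le M\Cp(F^\rho)$ for all compact $F\subset E$ and all $\rho>0$, where $M\ge1$. Then $E$ is horizontally $e^{-CM}$-porous.
\item[\textit{3}.] For every small $\delta>0$ there is a horizontally $\delta$-porous compact set $K$ with $\gamma_{\Theta^s}(K)\gtrsim1$ and $\Cp(K)\lesssim\delta^n$.
\end{enumerate}
\end{thm}
\begin{proof}
The first inequality in \textit{1} is Lemma \ref{easy}. For the second, assume $\gamma(F^\rho)>0$ and let $\nu$ be a normalized equilibrium measure of $F^\rho$. If $\rho=0$, then $J_\delta(F)=\Z$, and Proposition \ref{general} gives $W(\nu)\lesssim\delta^{-n}/\gamma(F)$, as required.

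If $\rho>0$, by (P1) the set $F^\rho$ is $c_0\delta$-porous at all scales $r\ge\rho/(c_0\delta)$. There are at most $C\log(1/\delta)\lesssim\delta^{-n}$ dyadic scales between $\rho$ and $\rho/(c_0\delta)$. Thus the two bounds of Proposition \ref{general} give
\[
\iint\frac{\mathrm d\nu(\ox)\dd\nu(\oy)}{\max\{|\ox-\oy|_s,\rho\}^n}\approx\sum_{2^{-j}\ge\rho}w_j(\nu)\lesssim\frac{\delta^{-n}}{\gamma(F^\rho)}.
\]
Push $\nu$ forward to $F$ by a Borel nearest-point map. This changes the double integral by a bounded factor. Then convolve with normalized Lebesgue measure on $B(0,\rho)$, which produces a probability measure $\nu'$ on $F^\rho$. The mean of $|\ox-\oy|_s^{-n}$ over two balls of radius $\rho$ with centers at distance $d$ is at most $C\max\{d,\rho\}^{-n}$. Hence $W(\nu')\lesssim\delta^{-n}/\gamma(F^\rho)$, and \textit{1} is proved.

We turn to \textit{2}. Let $D$ be a horizontal disc of radius $r$, and let $0<\rho\le r/2$. If $\rho\le2^{-j}\le r$, then $D^{\rho/c_0}$ is covered by $C(2^jr)^n$ balls of radius $2^{-j}$. By \eqref{cover},
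\begin{equation}\label{disc}
\Cp(D^{\rho/c_0})\lesssim\frac{r^n}{\log(r/\rho)}.
\end{equation}
On the other hand $\gamma(D)\gtrsim r^n$, since the potential of $n$-dimensional Lebesgue measure on $D$ is at most $\int p_t=1$. Now suppose that $D\subset E^\rho$ with $\rho=\delta r$. The set $F=E\cap D^\rho$ satisfies $D\subset F^\rho\subset D^{\rho/c_0}$. The hypothesis then forces $\log(1/\delta)\lesssim M$, which proves \textit{2}.

For \textit{3}, let $m$ be the largest integer with $\delta<2^{-m}/(4\sqrt n)$, and put $L:=2^{nm-2}\approx\delta^{-n}$. We take $\delta$ so small that $sL\ge2$. Call a word of length $L$ in the alphabet $\{0,1\}^n$ \emph{good} if its first letter is not the zero vector and it has no $m$ consecutive zero letters. The proportion of good words is at least $1-2^{-n}-L2^{-nm}\ge1/4$. Let $X\subset[0,1]^n$ be the compact set of the sums $\sum_{i\ge1}2^{-i}d_i$, where $(d_i)_i$ is a concatenation of good words. Put $K:=X\times[0,h_L]$.

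No such sequence has $m$ consecutive zeros. So every dyadic cube of side $\ell$ contains an open cube of side $2^{-m}\ell$ that misses $X$. Every ball of radius $r$ contains a dyadic cube of side at least $r/(2\sqrt n)$, and therefore $K$ is horizontally $\delta$-porous. Also, \eqref{disc} with $r=\sqrt n$ and $\rho=2^{-L}$ gives $\Cp(K)\lesssim1/L$.

Let $\alpha$ be the probability measure on $X$ obtained by choosing the good words independently and uniformly. Each string of $j$ initial letters has probability at most $4^{1+j/L}2^{-nj}$. So balls of radius $r$ have $\alpha$-measure at most $Cr^{n-2/L}$. Summing \eqref{ker} over dyadic annuli, we find $p_t*\alpha\lesssim t^{-1/(sL)}$. Hence the product $\mu$ of $\alpha$ with the uniform probability on $[0,h_L]$ satisfies
\[
P*\mu\lesssim\frac1{h_L}\int_0^{h_L}t^{-1/(sL)}\dd t\le2h_L^{-1/(sL)}=8.
\]
Thus $\gamma(K)\gtrsim1$.
\end{proof}

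\begin{rem}
Neighborhoods are needed in \textit{2}, since a countable compact set may fail to be horizontally porous. For $s=1/2$, part \textit{1} and \cite{MP} show that a horizontally porous compact set is removable if and only if its Riesz capacity for the kernel $|\ox|^{-n}$ is zero.
\end{rem}

\begin{defn}[Separated Cantor set]
Let $0<\kappa<1$. Consider a rooted tree of nonempty compact sets $Q$, each with a size $\ell(Q)>0$ such that $\operatorname{diam}Q\le\ell(Q)$. Suppose that each $Q$ has a finite, nonzero number of children $Q'\subset Q$, that $\ell(Q')\le(1-\kappa)\ell(Q)$, and that distinct children of $Q$ are at distance at least $\kappa\ell(Q)$. The points that lie in some set of every generation form a \emph{$\kappa$-separated Cantor set}.
\end{defn}

\begin{cor}\label{tree}
If $E$ is a $\kappa$-separated Cantor set, then
\[
\frac1{\gamma_{\Theta^s}(E)}\approx\inf_\mu\sum_Q\frac{\mu(Q)^2}{\ell(Q)^n},
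\]
where $\mu$ ranges over the probability measures on $E$, and the constants depend only on $n$, $s$ and $\kappa$. If the size and the number of children depend only on the generation, and generation $j$ has $N_j$ sets of size $\ell_j$, then the infimum equals $\sum_{j\ge0}(N_j\ell_j^n)^{-1}$.
\end{cor}
\begin{proof}
Given a chain as in (P2), let $Q$ be the last set of the tree that contains all of it. Then $\ell(Q)\ge r$, and two consecutive points of the chain lie in different children of $Q$. So $\kappa\le C\delta$. Thus $E$ is horizontally $c\kappa$-porous, and Theorem \ref{main} applies.

For $\ox,\oy\in E$, the sum of $\ell(Q)^{-n}$ over the sets $Q$ containing both points is comparable to $|\ox-\oy|_s^{-n}$. Therefore $W(\mu)\approx\sum_Q\mu(Q)^2\ell(Q)^{-n}$. In the homogeneous case, the uniform measure minimizes the contribution of every generation.
\end{proof}

As in the work of Lyons \cite{Ly}, the infimum is the effective resistance of the tree when the edge leading to $Q$ has resistance $\ell(Q)^{-n}$. So it can be computed by the series and parallel laws.

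\section{The $\gamma_{\Theta^s}$ capacity of corner-like Cantor sets}\label{sec5}

Let $\lambda=(\lambda_j)_{j\ge1}$ satisfy $0<\lambda_j\le1/2$, and put $\ell_0:=1$, $\ell_j:=\lambda_1\cdots\lambda_j$. Starting from $[0,1]$, keep the two end subintervals of length $\ell_j$ of each interval of generation $j-1$. The limit set is denoted by $C(\lambda)$. Its \emph{natural measure} gives mass $2^{-j}$ to each interval of generation $j$. On products of such sets we use the product measure.

The corner-like Cantor set is $E(\lambda):=C(\lambda)^{n+1}$. Let $\mathcal Q_j$ be the family of its $2^{j(n+1)}$ cubes of generation $j$, let $E_j$ be their union, and recall that $\theta_j=2^{-j(n+1)}\ell_j^{-n}$. Until \S\ref{sub52} we take $s=1/2$, so that $|\cdot|_s$ is comparable to the Euclidean norm.

\begin{thm}\label{bilip}
Let $0<\lambda_j\le1/2$ for all $j$, and let $\Phi:E(\lambda)\to\R^{n+1}$ be $L$-bilipschitz. Then
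\[
L^{-n}\Bigg(\sum_{j=0}^\infty\theta_j\Bigg)^{-1}\lesssim\gamma_{\Theta^{1/2}}\big(\Phi(E(\lambda))\big)\lesssim L^{3n}\Bigg(\sum_{j=0}^\infty\theta_j\Bigg)^{-1},
\]
with constants depending only on $n$. The same holds for $E_k$ in place of $E(\lambda)$, with the sums restricted to $j\le k$.
\end{thm}
\begin{proof}
The assertion on $E_k$ is the special case in which $\lambda_j=1/2$ for $j>k$, since then $\theta_j=2^{k-j}\theta_k$ for these $j$.

Write $F=\Phi(E(\lambda))$. The natural measure $\mu$ gives mass at most $C2^{-j(n+1)}$ to balls of radius $\ell_j$. Hence
\[
W(\mu)\lesssim1+\sum_{j\ge0}2^{-j(n+1)}\ell_{j+1}^{-n}\lesssim\sum_{j\ge0}\theta_j.
\]
As $W(\Phi_\#\mu)\lesssim L^nW(\mu)$, Lemma \ref{easy} gives the lower bound.

For the upper bound, fix $\tau=\tau(n)$ with $2^{-(n+1)/n}<\tau<1/2$, and let $J:=\{0\}\cup\{j\ge1:\lambda_j\le\tau\}$. If $j\notin J$, then $\theta_j/\theta_{j-1}\le2^{-n-1}\tau^{-n}<1$. Consequently
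\begin{equation}\label{J}
\sum_{j\ge0}\theta_j\lesssim\sum_{j\in J}\theta_j.
\end{equation}
Let $j\in J$, $j\ge1$. A chain in $C(\lambda)$ with steps at most $(1-2\tau)\ell_j$ cannot cross the central gap of any interval of generation $j-1$. So it visits at most two intervals of generation $j$, and its diameter is at most $3\ell_j$. This bound is trivial for $j=0$. We apply it to each coordinate and then apply $\Phi$. For every $j\in J$, it follows that chains in $F$ with steps at most $c\ell_j/L$ have diameter at most $C_1L\ell_j$, where $C_1=3\sqrt{n+1}$.

Define the integer $i(j)$ by $C_1L\ell_j<2^{-i(j)}\le2C_1L\ell_j$. These integers are distinct, because $\ell_{j+1}\le\ell_j/2$. By (P2), $i(j)\in J_\delta(F)$ for all $j\in J$, with $\delta=cL^{-2}$. Moreover, $F$ is covered by $2^{j(n+1)}$ balls of radius $2^{-i(j)}$. If $\gamma(F)>0$ and $\nu$ is a normalized equilibrium measure of $F$, then \eqref{cover} and Proposition \ref{general} give
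\[
L^{-n}\sum_{j\in J}\theta_j\lesssim\sum_{j\in J}w_{i(j)}(\nu)\lesssim\frac{L^{2n}}{\gamma(F)}.
\]
Together with \eqref{J}, this finishes the proof.
\end{proof}

\subsection{An asymptotic formula for $\gamma_{\Theta^{1/2}}$}

In the setting of \cite{He} one can go beyond comparability. Let $\mu_k$ be normalized Lebesgue measure on $E_k$. We shall expand its potential in martingale differences, as is done for Riesz transforms in \cite{MT}.

\begin{thm}\label{asym}
Let $0<\lambda_j\le\tau_0<1/2$ for all $j$. Fix $k$, and put $S:=\sum_{j=0}^k\theta_j$ and $\theta^*:=\max_{0\le j\le k}\theta_j$. Then
\[
\bigg|\frac1{\gamma_{\Theta^{1/2}}(E_k)}-I(\mu_k)\bigg|\le C(n,\tau_0)\,\theta^*\log\frac{2S}{\theta^*}.
\]
In particular, let $\lambda_j=2^{-(n+1)/n}$ for all $j$, and let $\mu$ be the natural measure. Then $\gamma_{\Theta^{1/2}}(E_k)^{-1}=b_nk+O(\log k)$ as $k\to\infty$, where
\[
b_n:=\sum_{Q\ne Q'\in\mathcal Q_1}\int_Q\int_{Q'}P(\ox-\oy)\dd\mu(\oy)\dd\mu(\ox)>0.
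\]
\end{thm}
\begin{proof}
Here constants may depend on $\tau_0$. Write $\Gamma=\gamma(E_k)$, $S_j=\sum_{i=j}^k\theta_i$ and $S_{k+1}=0$. Let $\omega$ be a probability measure on $E_k$. For $R\in\mathcal Q_j$, with ancestors $R_i\in\mathcal Q_i$ and $R_j=R$, put
\[
\Lambda_\omega(R):=\sum_{i=0}^j2^{i-j}\frac{\omega(R_i)}{\ell_i^n},\qquad\Lambda_j:=\sum_{i=0}^j2^{i-j}\theta_i\le2\theta^*.
\]
Then $\Lambda_{\mu_k}(R)=\Lambda_j$ and $\sum_{R\in\mathcal Q_j}\Lambda_\omega(R)=2^{j(n+1)}\Lambda_j$. Suppose that $j<k$, that $Q,Q'$ are children of $R$, and that $\ox\in Q$, $\ox'\in Q'$. We claim that
\begin{equation}\label{osc}
\big|P*(\omega|_{Q^c})(\ox)-P*(\omega|_{(Q')^c})(\ox')\big|\lesssim\Lambda_\omega(R),
\end{equation}
and likewise for $P^*$. Indeed, by separation, the mass in $R$ contributes at most $C\omega(R)/\ell_j^n$ to each term. For $i<j$, the mass in $R_i\setminus R_{i+1}$ is at distance at least $(1-2\tau_0)\ell_i$ from $R$. Away from the origin $P$ is locally Lipschitz, with $|\nabla P|\lesssim|\ox|^{-n-1}$. So this mass contributes at most $C\ell_j\omega(R_i)/\ell_i^{n+1}$ to the difference, and $\ell_j/\ell_i\le2^{i-j}$.

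\textit{Step 1: the equilibrium measure is nearly uniform.} Let $\nu=\lim\nu_\varepsilon$ be a normalized equilibrium measure of $E_k$. By lower semicontinuity, $P^**\nu\le1/\Gamma$. Fix $Q\in\mathcal Q_{j+1}$ with $j<k$. Put $V:=P^**(\nu|_{Q^c})$, which is continuous near $Q$. If $\widetilde g_\varepsilon$ are the functions of Section \ref{sec2} for the set $E_k\cap Q$, then
\[
\nu(Q)=\int P^**(\nu|_Q)\,\widetilde g_\varepsilon\le\int(1/\Gamma-V)\,\widetilde g_\varepsilon.
\]
On the other hand, let $\omega$ be a measure on $E_k\cap Q$ with $P*\omega\le1$. By \eqref{geps},
\[
\frac{\omega(Q)}\Gamma=\lim\int P*\omega\dd\nu_\varepsilon\le\nu(Q)+\int V\dd\omega.
\]
Let $\varepsilon\to0$ in the first inequality and take the supremum over $\omega$ in the second. We find that $\nu(Q)/\gamma(E_k\cap Q)$ lies between the minimum and the maximum of $1/\Gamma-V$ on $Q$.

The number $\gamma(E_k\cap Q)$ is the same for all $Q\in\mathcal Q_{j+1}$. By Theorem \ref{bilip} and scaling, it is comparable to $2^{-j(n+1)}/S_{j+1}$. So \eqref{osc} shows that two children of $R$ satisfy $|\nu(Q)-\nu(Q')|\lesssim2^{-j(n+1)}\Lambda_\nu(R)/S_{j+1}$. Denoting by $\widehat Q$ the parent of $Q$, we obtain
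\begin{equation}\label{equi}
\sum_{Q\in\mathcal Q_{j+1}}\big|\nu(Q)-2^{-n-1}\nu(\widehat Q)\big|\lesssim\min\Big\{1,\frac{\Lambda_j}{S_{j+1}}\Big\}\lesssim\frac{\Lambda_j}{\Lambda_j+S_{j+1}}.
\end{equation}

\textit{Step 2: expansion of the potential.} The function $U:=P*\mu_k$ is continuous, and \eqref{geps} gives $\int U\dd\nu=1/\Gamma$. Let $U_Q$ be its mean on $Q$ with respect to $\mu_k$. For the unit cube this mean is $I(\mu_k)$. By translation invariance, the contribution of $\mu_k|_Q$ to $U_Q$ depends only on the generation of $Q$. Hence \eqref{osc} gives $|U_Q-U_{\widehat Q}|\lesssim\Lambda_j$ for $Q\in\mathcal Q_{j+1}$. On a cube $Q\in\mathcal Q_k$ we have $P*(\mu_k|_Q)\lesssim\theta_k$, so the proof of \eqref{osc} gives $|U-U_Q|\lesssim\Lambda_k$ there.

The differences $U_Q-U_{\widehat Q}$ add up to zero over the children of any cube. Therefore, by telescoping,
\[
\frac1\Gamma-I(\mu_k)=\sum_{j=0}^{k-1}\sum_{Q\in\mathcal Q_{j+1}}(U_Q-U_{\widehat Q})\big(\nu(Q)-2^{-n-1}\nu(\widehat Q)\big)+O(\Lambda_k).
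\]
Put $T_j:=\sum_{i=j}^k\Lambda_i$, and note that $T_j\le2\Lambda_j+2S_{j+1}$. By \eqref{equi},
\[
|1/\Gamma-I(\mu_k)|\lesssim\sum_{j=0}^k\Lambda_j^2/T_j.
\]
The terms with $T_j\le4\theta^*$ add up to at most $4\theta^*$. For the remaining ones, $T_{j+1}>2\theta^*$ and $\Lambda_j/T_j\le\log(T_j/T_{j+1})$. Since $T_0\le2S$, they add up to at most $2\theta^*\log(S/\theta^*)$. This proves the first assertion.

In the self-similar case $\theta_j=1$ for all $j$. By scaling, the pairs of points in a common cube of $\mathcal Q_1$ contribute $I(\mu_{k-1})$ to $I(\mu_k)$. The other pairs contribute $b_n+O(\ell_k)$, because $\mu_k$ and $\mu$ give the same mass to each cube of $\mathcal Q_k$. Hence $I(\mu_k)=b_nk+O(1)$.
\end{proof}

\subsection{Anisotropic Cantor sets}\label{sub52}

Let again $0<s\le1$. When the ratios depend on the coordinate, the set may be close to a horizontal disc at many scales. Its natural potential is still nearly constant, so we can use the duality argument of \cite{He}, with positive definiteness in place of the $T1$ theorem.

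\begin{thm}\label{prod}
Let $\lambda^1,\dots,\lambda^n,\lambda$ be arbitrary sequences in $(0,1/2]$, and let $\ell_j$ be the lengths associated with $\lambda$. Put $X:=C(\lambda^1)\times\dots\times C(\lambda^n)$, and let $v(t)$ be the Lebesgue measure of the closed $t^{1/(2s)}$-neighborhood of $X$ in $\R^n$. Then
\[
\gamma_{\Theta^s}\big(X\times C(\lambda)\big)\approx\Bigg(\sum_{j=0}^\infty\frac{2^{-j}}{v(\ell_j)}\Bigg)^{-1},
\]
with constants depending only on $n$ and $s$.
\end{thm}
\begin{proof}
Let $\alpha$ and $\beta$ be the natural measures of $X$ and $C(\lambda)$. Write $E=X\times C(\lambda)$ and $\mu=\alpha\times\beta$. If $\ell_{j+1}\le r\le\ell_j$, then $\beta([t-r,t+r])\lesssim2^{-j}$ for all $t$, and this mass is at least $2^{-j-1}$ for $t\in C(\lambda)$.

The same applies to each factor of $X$. So there is a function $m(r)$ such that $\alpha(x+[-r,r]^n)\lesssim m(r)$ for all $x$, with comparability for $x\in X$. Covering a cube by smaller ones shows that $m(2r)\approx m(r)$, so cubes may be replaced by balls. Integration in $x$ then gives $m(r)\approx r^n/v(r^{2s})$. Now sum \eqref{ker} over a grid of side $t^{1/(2s)}$, and use its reverse for $|x|\le t^{1/(2s)}$. We obtain $p_t*\alpha\lesssim1/v(t)$ everywhere, with comparability on $X$.

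For $\eta\ge0$ put $\Sigma_\eta:=\sum_{j\ge0}2^{-j}/v(\ell_j+\eta)$. As $v$ is increasing,
\[
\int\frac{\mathrm d\beta(t')}{v(|t-t'|+\eta)}\lesssim\Sigma_\eta,\qquad t\in\R.
\]
The reverse inequality holds for $t\in C(\lambda)$. To see this, take nested intervals of the construction that contain $t$. The sibling of the one of generation $j+1$ has mass $2^{-j-1}$ and lies within $\ell_j$ of $t$, and these siblings do not overlap.

The case $\eta=0$ gives $P*\mu\lesssim\Sigma_0$, and so $\gamma(E)\gtrsim1/\Sigma_0$. For $\eta>0$ we get $K_\eta*\mu\approx\Sigma_\eta<\infty$ on $E$. Suppose that $\gamma(E)>0$, and let $\nu$ be a normalized equilibrium measure of $E$. By \eqref{Keta}, \eqref{four} and \eqref{Inu}, we have $\int K_\eta*\nu\dd\nu\le2/\gamma(E)$. The Cauchy--Schwarz inequality for $K_\eta$ yields
\[
\Sigma_\eta^2\lesssim\Big(\int K_\eta*\mu\dd\nu\Big)^2\le\int K_\eta*\mu\dd\mu\int K_\eta*\nu\dd\nu\lesssim\frac{\Sigma_\eta}{\gamma(E)}.
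\]
Letting $\eta\to0$, we conclude that $\gamma(E)\lesssim1/\Sigma_0$.
\end{proof}

\begin{rem}
If $s=1/2$ and all the sequences coincide, then $v(\ell_j)\approx(2^j\ell_j)^n$, and the general term of the series is comparable to $\theta_j$.
\end{rem}

\end{document}
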